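\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}[cor]{Proposition}
\newtheorem{lemma}[cor]{Lemma}
\newtheorem*{thmflip}{Theorems S1 and H1}
\newtheorem*{thmarea}{Theorem H3}
\newtheorem*{thmmetric}{Theorem H4}
\theoremstyle{definition}
\newtheorem{defi}[cor]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cA}{{\mathcal A}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Flippable tilings by cutting, pasting and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of three results of Fillastre and Schlenker. Every flippable tiling of a
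constant curvature surface has a unique flip. The symmetric tilings of a hyperbolic surface with
given black areas are parameterized by configurations of points. Every hyperbolic metric with cone
angles larger than $2\pi$ is the black metric of a unique symmetric tiling. The first proof only
collapses rectangles along one diagonal instead of the other. The other two use monotonicity in
place of the deformation method. Along the way they prove the prescribed curvature and prescribed
metric theorems for Fuchsian polyhedra in anti-de Sitter space.
\end{abstract}

\maketitle

\section{Introduction}

A flippable tiling is made of black and white polygons which can be reassembled, following a fixed
rule, into a second tiling of a smooth surface. Fillastre and Schlenker \cite{FS} introduced these
tilings as a polyhedral counterpart of earthquakes. Their basic theorem is that the reassembly is
always possible. They then describe in two ways the tilings of a hyperbolic surface for which it
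gives back the same metric. We give simpler proofs of these results, and keep the labels that they
have in \cite{FS}. No statement of that paper is used.

\subsection{Definitions, basic property}

Surfaces are closed, connected and oriented. Faces are convex polygons, or digons on the sphere,
and a face may touch itself along its boundary.

\begin{defi}
A \emph{right flippable tiling} of a constant curvature surface $(S,g)$ is a tiling by finitely many
black and white faces, together with geodesic segments, the \emph{edges}, which do not cross and
which contain all the sides of the faces. Each edge, parameterized by arc length on an interval
$[0,b+w]$ with $b,w>0$, is bordered by sides of black faces $B,B'$ and white faces $W,W'$ as follows:
\begin{equation}\label{eq:edge}
\begin{array}{lll}
\text{on its left:} & B \text{ along } [0,b], & W \text{ along } [b,b+w],\\
\text{on its right:} & W' \text{ along } [0,w], & B' \text{ along } [w,b+w].
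\end{array}
\end{equation}
Exchanging left and right defines \emph{left} flippable tilings.
\end{defi}

That edges do not cross means that their relative interiors are embedded and disjoint. This is tacit
in \cite{FS}, where the black faces are polar links, so that adjacent black and white angles have to
be supplementary.

\begin{defi}
A tiling $T'$ is obtained by \emph{flipping} $T$ if it has the opposite handedness, the same faces up
to orientation-preserving isometries, and the same combinatorics: the four sides along each edge of
$T$ lie along one edge of $T'$, in the same cyclic order. The common combinatorics identifies the two
surfaces up to isotopy. The tiling $T$ is \emph{symmetric} if the two metrics are then isotopic.
\end{defi}

\begin{thmflip}
Let $T$ be a right or left flippable tiling of the round sphere or of a hyperbolic surface $(S,g)$.
Up to isotopy, there is a unique metric on $S$ of the same curvature with a tiling obtained by
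flipping $T$. Flipping twice gives back $T$.
\end{thmflip}

The proof is in Section~\ref{sc:flip}. It applies to flat tori as well.

\subsection{Parameterization with fixed areas of the faces}

When a tiling of a hyperbolic surface is symmetric, it and its flip lift to the same hyperbolic plane.
We will see that each face then reaches its new position by a rotation.

\begin{thmarea}
Let $(S,g)$ be a hyperbolic surface, and let $k_1,\dots,k_n>0$ have sum less than $2\pi|\chi(S)|$.
Consider the symmetric right flippable tilings of $(S,g)$ with $n$ numbered black faces, of areas
$k_1,\dots,k_n$. Taking the centers of rotation of the black faces is a bijection from this set
to the space of configurations of $n$ distinct points of $S$.
\end{thmarea}

\subsection{The black and white metrics}

Gluing $B$ to $B'$ for each edge in \eqref{eq:edge} gives a cone metric on $S$, the \emph{black
metric}. Gluing $W$ to $W'$ gives the \emph{white metric}.

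\begin{thmmetric}
Let $g$ be a hyperbolic metric on $S$ with $n\geq1$ cone points, all of angle larger than $2\pi$. Up
to isotopy, there is a unique hyperbolic metric on $S$ with a symmetric right flippable tiling whose
black metric is $g$. The same holds for left tilings, and for white metrics.
\end{thmmetric}

\subsection{Flippable tilings and polyhedral surfaces}

In \cite{FS}, a tiling is flipped by building a polyhedral surface in $S^3$ or $AdS_3$ and projecting
it in two ways. This needs a global convexity theorem in $S^3$, and the work of Mess \cite{Mes} in
$AdS_3$. Section~\ref{sc:flip} stays on the surface and treats all curvatures at once. An intrinsic
proof for flat tori, due to Gu\'eritaud, is reported in \cite[\S1.6]{FS}. We have not seen it, and it
may be close to ours.

Section~\ref{sc:sym} describes symmetric tilings by weighted Voronoi diagrams. The product formula
used there is the left projection of \cite{FS}, written in an affine chart. A maximum principle for
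traces replaces the theory of globally hyperbolic manifolds.

Theorem H3 is proved in \cite{FS} by the deformation method, with a Jacobian computed by Lorentzian
trigonometry. Here we observe that a black face is a Voronoi cell, shrunk by a factor which depends
only on its weight. The classical extremal argument of Alexandrov and Pogorelov then applies (see
\cite{Ale,OP}). Analogous problems are solved in \cite{Isk,Ber} for Minkowski space and in \cite{BC}
for hyperbolic space.

Theorem H4 is deduced in \cite{FS} from a realization theorem of Fillastre \cite{Fil11}, whose proof
uses infinitesimal rigidity and invariance of domain. Section~\ref{sc:metric} proves that theorem
directly. The idea of varying the heights of the vertices, while allowing cone angles around the
vertical lines, is Volkov's \cite{Vol}. It was developed with the Hilbert--Einstein functional in
\cite{BI,Izm}, and by Brunswic \cite{Bru} for the Minkowski analog of Theorem H4, which is the closest
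earlier work. We need no functional. Uniqueness comes from the fact that raising all heights by the
same amount lowers every slope.

Besides elementary geometry and topology, we use the polar duality of convex polyhedra
(\S\ref{ssc:weighted}) and the existence of Delaunay triangulations (Lemma~\ref{lm:const}).

\subsection{Remarks about the other results}

We do not revisit the descriptions of moduli spaces in \cite{FS}, the analog of the earthquake
theorem, or Theorems S3 and S4, which translate theorems of Luo--Tian and of Alexandrov on the sphere.
For recent work on non-Fuchsian polyhedral surfaces, see \cite{Pro}.

\section{Flipping a tiling}\label{sc:flip}

\subsection{Corners}

In \eqref{eq:edge}, call $b$ the \emph{break point} on the left of the edge, and $w$ the break point
on its right.

\begin{lemma}\label{lm:corner}
The two faces meeting at a break point have supplementary angles, and are separated by the end of an
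edge. Each end of an edge arises in this way from exactly one break point.
\end{lemma}

\begin{proof}
Let $v$ be a break point of a right tiling. Consider the rays from $v$ which bound a face and enter
the open half-disk on the relevant side. Edges do not cross, so each such ray is the end of an edge.
By \eqref{eq:edge} it has a black face on its left and a white face on its right. Two consecutive
rays would enclose a face of both colors, so there is exactly one ray. This defines an injective map
from break points to ends. It is bijective because each edge has two of each.
\end{proof}

We call such a triple $(B,W,v)$ a \emph{corner}.

\subsection{Proof of Theorems S1 and H1}

By symmetry we may take $T$ to be a right tiling. Separate its faces. For each edge, take the rectangle
of points $(s,t)\in[0,w]\times[0,b]$, and glue $B,W,B',W'$ to its sides $s=0$, $t=b$, $s=w$, $t=0$.
We get a closed surface $N$, which depends only on the faces and on the combinatorics. The tiling $T$
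is recovered from $N$ by collapsing each rectangle to a segment, through the map $s+t$.

Collapse the rectangles through $t-s$ instead. The faces are then glued as follows:
\begin{equation}\label{eq:flipped}
\begin{array}{lll}
\text{on the left:} & W' \text{ along } [-w,0], & B \text{ along } [0,b],\\
\text{on the right:} & B' \text{ along } [-w,b-w], & W \text{ along } [b-w,b].
\end{array}
\end{equation}
This is the pattern of a left tiling. We check that the new surface is smooth.

By Lemma~\ref{lm:corner}, each vertex of $N$ is surrounded by a black face, a rectangle, a white face
and a rectangle, and the two faces have supplementary angles. The vertex becomes an end for one of
these rectangles and a break point for the other. Replacing $s+t$ by $t-s$ exchanges ends and break
points in every rectangle, so this remains true. Hence each point of the new surface which is not
inside a face lies inside exactly one edge. On either side of that edge it sees a straight side or two
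supplementary angles. The total angle is $2\pi$, so the metric is smooth, with the same curvature.

In both cases the collapsed arcs are pairwise disjoint. The two collapsing maps are therefore homotopy
equivalences, and they identify the new surface with $S$ up to isotopy. On the sphere the new metric has
curvature $1$, so it is round. Finally, any flip of $T$ has the same surface $N$, and a tiling is
determined by $N$ and its handedness. This gives uniqueness, and shows that flipping twice gives $T$.
\qed

\subsection{Two consequences}\label{ssc:cons}

Compare \eqref{eq:edge} with \eqref{eq:flipped}. At a corner $(B,W,v)$, if $B$ is kept in place, then
\emph{the flip moves $W$ by the half-turn about $v$}.

The area of a hyperbolic polygon is the sum of its exterior angles minus $2\pi$. A tiling with $E$
edges has $2E$ corners, and the two exterior angles at a corner add up to $\pi$. So on a hyperbolic
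surface, with $n$ black and $m$ white faces,
\begin{equation}\label{eq:GB}
\area(S)=2\pi(E-n-m).
\end{equation}

\section{Symmetric tilings and weighted points}\label{sc:sym}

\subsection{The hyperbolic plane in $SL(2,\R)$}

Write a real $2\times2$ matrix as $a=\alpha+x$, where $\alpha=\Re a$ is half the trace and the
\emph{vector part} $x$ is traceless. Put $\bar a=\alpha-x$, so that $a\bar a=\det a$. The traceless
matrices, with the form $\la x,y\ra=\Re(xy)$, form the Minkowski space $\R^{2,1}$. We have
$xy=\la x,y\ra+x\times y$, where $x\times y$ is antisymmetric and orthogonal to $x$ and $y$, and
$\det a=\alpha^2-\la x,x\ra$.

Let $H^2$ be the future sheet of $\la v,v\ra=-1$, oriented so that $\xi\mapsto v\xi$ is the positive
quarter-turn of $T_vH^2$. The group $SL(2,\R)$ acts on $H^2$ by conjugation. A point $v\in H^2$
satisfies $v^{-1}=-v$ and acts as the half-turn about $v$. Let $v(s)$ be a unit speed geodesic, with
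unit normal $\nu$ pointing to its left, and let $e^{s\nu}=\cosh s+\sinh s\,\nu$. Then
\begin{equation}\label{eq:geod}
v(s)=e^{s\nu}v(0)=v(0)e^{-s\nu},\qquad v(s)v(s')^{-1}=v(s)^{-1}v(s')=e^{(s-s')\nu}.
\end{equation}

To future time-like vectors $X,Y$ we associate the elements
\[
a=a(X)=\frac{1+X}{\sqrt{\det(1+X)}},\qquad c=c(Y)=\frac{Y-1}{\sqrt{\det(Y-1)}}
\]
of $SL(2,\R)$. They act as rotations about the directions of $X$ and $Y$. Since
$(1-X)(Y-1)=-1-\la X,Y\ra+X+Y-X\times Y$,
\begin{equation}\label{eq:sign}
\Re(\bar ac)\ \text{ has the sign of }\ -1-\la X,Y\ra.
\end{equation}
When $\la X,Y\ra=-1$, the product
\[
\Phi(X,Y)=\bar ac
\]
is a positive multiple of $X+Y-X\times Y$. It has determinant $1$ and a negative scalar product with
$X$, so it is a point of $H^2$. The map $\Phi$ is projective and injective in each variable.

\subsection{Weighted points}\label{ssc:weighted}

Let $S=H^2/\Gamma$. A \emph{weighted set} is a $\Gamma$-invariant set $\cX$ of future time-like vectors
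with finitely many orbits. We think of $X=tp$ as the point $p\in H^2$ with weight $t>0$, so that
$-\la X,q\ra=t\cosh d(p,q)$. The \emph{cell} of $X$ is
\[
C_X=\{q\in H^2~|~-\la X,q\ra\leq-\la X',q\ra\text{ for all }X'\in\cX\}.
\]
The cells are compact and convex, and form a locally finite cover of $H^2$.

Let $K$ be the convex hull of $\cX$, and let $K^*=\{Y~|~\la X,Y\ra\leq-1\text{ for all }X\in\cX\}$.
We use the usual polar duality (see \cite{NP,Fil13}). Both sets are locally finite convex polyhedra in
the future cone, with compact faces, and each future time-like ray meets their boundaries once. The
relation $\la X,Y\ra=-1$ pairs the vertices, edges and faces of $K$ with the faces, edges and vertices
of $K^*$.

The cell $C_X$ is the radial projection of $P_X=\{Y\in K^*~|~\la X,Y\ra=-1\}$. It has non-empty
interior exactly when $X$ is a vertex of $K$. We call $\cX$ \emph{regular} if this holds for all its
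points. For a vertex $Y$ of $K^*$, we denote by $D_Y$ the dual face of $K$.

\subsection{Weighted points as tilings}

\begin{prop}\label{pr:direct}
Let $\cX$ be regular. The black polygons $B_X=\Phi(X,P_X)$ and the white polygons $W_Y=\Phi(D_Y,Y)$
define a symmetric right flippable tiling $T(\cX)$ of $S$. The flip moves $B_X$ by $a(X)$ and $W_Y$ by
$c(Y)$.
\end{prop}

\begin{proof}
The pairs $(X,Y)\in K\times K^*$ with $\la X,Y\ra=-1$ form a complex $\tilde N$. Its $2$-cells are the
$\{X\}\times P_X$, the $D_Y\times\{Y\}$, and the products $[X,X']\times[Y,Y']$ of dual edges. By
\eqref{eq:sign}, $\Re(\bar ac)\geq0$ on $K\times K^*$.

\emph{Edges.} Take dual edges $[X,X']$ and $[Y,Y']$, with matrices $a,a',c,c'$. By \eqref{eq:geod},
\[
\bar aa'=(\bar ac)(\bar a'c)^{-1}=e^{-w\nu}
\]
for some $w>0$ and some unit normal $\nu$. The point $\bar ac'$ also lies on the geodesic $\nu^\perp$,
because $\Re(e^{w\nu}\bar ac')=\Re(\bar a'c')=0$. Exchanging $Y$ and $Y'$ if needed, we can write
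$\bar ac'=v(0)$ and $\bar ac=v(b)$ with $b>0$. Then $\bar a'c'=v(w)$, $\bar a'c=v(b+w)$ and
$\bar cc'=e^{b\nu}$. For $z=\bar ac''\in B_X$, and for $z=\bar a''c\in W_Y$, we get respectively
\[
0\leq\Re(\bar a'c'')=\sinh w\,\la\nu,z\ra,\qquad 0\leq\Re(\bar a''c')=\sinh b\,\la\nu,z\ra.
\]
So $B_X$ and $W_Y$ lie on the left of the geodesic. In the same way $B_{X'}$ and $W_{Y'}$ lie on its
right. This is the pattern \eqref{eq:edge}. On the rectangle $[X,X']\times[Y,Y']$, parameterized by
$(ae^{-s\nu},c'e^{-t\nu})$, the map $\Phi$ is $v(s+t)$.

\emph{No overlap.} Suppose that $\bar a_1c_1=\bar a_2c_2=z$ for two points of $\tilde N$. The matrix
$\bar a_1a_2+\bar a_2a_1$ is scalar and $z$ is traceless, so
\[
\Re(\bar a_1c_2)+\Re(\bar a_2c_1)=\Re\big((\bar a_1a_2+\bar a_2a_1)z\big)=0.
\]
Both terms are non-negative, hence $\la X_1,Y_2\ra=\la X_2,Y_1\ra=-1$. If both points are interior to
$2$-cells, duality shows that it is the same $2$-cell. So the faces have disjoint interiors and the
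edges do not cross.

\emph{Covering.} The faces form a locally finite family, so their union is closed. By \eqref{eq:edge} it
contains a neighborhood of each of its points, except perhaps the vertices. Its boundary is thus
discrete, and it is all of $H^2$.

\emph{Symmetry.} The reversed product $c\bar a$ is a positive multiple of $X+Y+X\times Y$. It is the map
$\Phi$ for the opposite orientation of $H^2$, so it defines a left tiling of the same surface $S$, from
the same complex $\tilde N$. Since $c\bar a=a(\bar ac)a^{-1}=c(\bar ac)c^{-1}$, its faces are those of
$T(\cX)$ moved by the stated rotations. It is therefore the flip of $T(\cX)$.
\end{proof}

\subsection{Symmetric tilings as weighted points}

\begin{prop}\label{pr:converse}
Every symmetric right flippable tiling of $S$ is $T(\cX)$ for a unique regular weighted set $\cX$.
\end{prop}

\begin{proof}
Lift the tiling and its flip to $H^2$. Each face $F$ is moved to its new position by some
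$a_F\in SL(2,\R)$, defined up to sign, and $a_{\gamma F}=\pm\gamma a_F\gamma^{-1}$ for $\gamma\in\Gamma$.
Uniqueness follows, since $\pm a(X)$ determines $X$. By \S\ref{ssc:cons}, $a_W=\pm a_Bv$ at each corner.
Along an edge \eqref{eq:edge}, formula \eqref{eq:geod} then gives
\begin{equation}\label{eq:step}
a_{B'}=\pm a_Be^{-w\nu},\qquad a_{W'}=\pm a_We^{b\nu},
\end{equation}
where $\nu$ is the inward normal of the sides of $B$ and $W$.

\emph{All faces move by rotations.} There are finitely many orbits, so we can choose a black face $B_0$
which maximizes $|\Re a_B|$. Write $a_{B_0}=\alpha+x$ with $\alpha\geq0$. By \eqref{eq:step}, each side
of $B_0$ gives
\[
|\alpha\cosh w-\sinh w\,\la x,\nu\ra|\leq\alpha.
\]
If $\alpha=0$ this forces $x=0$, which is absurd. So $\alpha>0$, and $\la x,\nu\ra>0$ for every side.
Thus $x$ lies in the cone over $B_0$. It is future time-like, and $\alpha^2=1+\la x,x\ra<1$. By
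maximality $|\Re a_B|<1$ for all $B$, so the vector part of $a_B$ is time-like. The same argument
applies to the white faces.

Choose the signs so that all the vector parts $x_F$ are future-directed. At a corner, write
$a_W=\epsilon a_Bv$ with $\epsilon=\pm1$. Then
\[
\Re a_W=\epsilon\la x_B,v\ra,\qquad \Re a_B=-\epsilon\la x_W,v\ra,
\]
so $\Re a_B$ has sign $\epsilon$ and $\Re a_W$ has sign $-\epsilon$. Hence $\epsilon$ is the same at all
the corners of a face. By connectedness it is constant, and it is $+1$ on $B_0$. We can therefore write
$a_B=a(X_B)$ and $a_W=c(Y_W)$. At each corner $\la X_B,Y_W\ra=-1$ and $v=\Phi(X_B,Y_W)$, and the signs in
\eqref{eq:step} are $+$. Let $\cX$ be the set of the $X_B$.

\emph{The cells.} Define $C'_B$ as the cell of $X_B$, but using only the inequalities given by the black
faces $B'$ which share an edge with $B$. Let $Y$ be future time-like with $\la X_B,Y\ra=-1$, and let
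$z=\Phi(X_B,Y)$. By \eqref{eq:sign} and \eqref{eq:step}, $-1-\la X_{B'},Y\ra$ has the sign of
$\Re(e^{w\nu}z)=\sinh w\,\la\nu,z\ra$. So $Y$ projects to $C'_B$ exactly when $z\in B$. Thus $C'_B$ is a
convex polygon, whose vertices are the projections of the $Y_W$ at the corners of $B$. Moreover $C'_B$
and $C'_{B'}$ lie on opposite sides of a common side.

It follows that, for each $W$, the angles of these polygons at the corners of $W$ add up to a positive
multiple of $2\pi$. Summing over one black face in each orbit, and using \eqref{eq:GB},
\[
\area(S)\leq\sum\area(C_{X_B})\leq\sum\area(C'_B)\leq2\pi(E-m-n)=\area(S).
\]
So $C'_B=C_{X_B}$, the cells do not overlap, and each angle sum is $2\pi$. Therefore $\cX$ is regular,
the $Y_W$ are the vertices of $K^*$, and the vertices of $D_{Y_W}$ are the $X_B$ around $W$. The tiling
is $T(\cX)$.
\end{proof}

\section{Alexandrov and Minkowski type results}\label{sc:area}

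\subsection{The area of a black face}

Let $X=tp$. In the Klein disk centered at $p$, the point $\eta\in p^\perp$ represents the direction of
$p+\eta$. For $Y=(p+\eta)/t$ we have $\la X,Y\ra=-1$ and
\[
t(1-X)(Y-1)=(1+t^2)p+(1-tp)\eta.
\]
Multiplication by $p$ is the quarter-turn of $p^\perp$. So in this disk, \emph{the face $B_X$ is the cell
$C_X$, rotated about the center and scaled by $\sigma=(1+t^2)^{-1/2}$}.

Fix distinct points $p_1,\dots,p_n$ of $S$, and lift them to $H^2$. For $t\in(0,\infty)^n$, let $C_i(t)$
be the cell of $t_ip_i$ in the weighted set formed by the orbits of the $t_jp_j$. In the Klein disk
centered at $p_i$, the area of the scaled cell is
\begin{equation}\label{eq:A}
A_i(t)=\int_{C_i(t)}\frac{\sigma_i^2\,d\eta}{(1-\sigma_i^2|\eta|^2)^{3/2}},\qquad
\sigma_i=(1+t_i^2)^{-1/2}.
\end{equation}
The integrand is strictly increasing in $\sigma_i$, and for $\sigma_i=1$ it is the hyperbolic area
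element. The cell $C_i(t)$ stays in the Dirichlet polygon of $p_i$, and $A_i$ is continuous.

\subsection{Proof of Theorem H3}

The points of a regular weighted set have distinct directions, and a cell with $A_i>0$ has non-empty
interior. By Propositions~\ref{pr:direct} and~\ref{pr:converse}, we therefore have to show that the
equations $A_i(t)=k_i$ have exactly one solution.

\emph{Uniqueness.} Let $t\neq t'$ be two solutions. We may assume that $\lambda=\max_jt_j/t'_j>1$, the
maximum being reached at $i$. Then $C_i(t)\subset C_i(\lambda t')=C_i(t')$ and $\sigma_i<\sigma'_i$. So
$A_i(t)<A_i(t')$, a contradiction.

\emph{Existence.} Let $\cA$ be the set of $t$ such that $A_i(t)\leq k_i$ for all $i$. It contains every
$t$ whose coordinates are all large. If $C_i(t)$ is non-empty, then
\[
t_i\leq\cosh(\operatorname{diam}S)\,\min_jt_j.
\]
So if $\min_jt_j\to0$, then $\sigma_i\to1$ for all the non-empty cells, and
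$\sum A_i\to\area(S)>\sum k_i$. The coordinates are thus bounded away from $0$ on $\cA$, and $\sum t_i$
has a minimum on $\cA$. Suppose that $A_i<k_i$ at the minimum, and decrease $t_i$ slightly. This
inequality persists, while the other cells can only shrink. We remain in $\cA$, a contradiction. \qed

\medskip

The weights depend continuously on the points. Indeed they are bounded below as we just saw, they are
bounded above because $A_i\to0$ as $t_i\to\infty$, and the solution is unique.

\subsection{Translation to $AdS_3$}\label{ssc:ads}

The space $AdS_3$ is $SL(2,\R)$ with the metric $-\det$. It contains $H^2$ as a totally geodesic plane,
and $\Gamma$ acts on it by conjugation. The \emph{half-ray} over $p\in H^2$ consists of the points
\[
a(\cot h\;p)=\sin h+\cos h\;p,\qquad 0<h<\pi/2.
\]
In the coordinates $(p,h)$ the metric is $-dh^2+\cos^2h\;g_{H^2}$, and $X\mapsto a(X)$ is an affine chart
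of the union of the half-rays. The convex $\Gamma$-invariant polyhedral surfaces in this region are
therefore the surfaces $\Sigma=a(\partial K)$, for $\cX$ regular. The polar dual of $\Sigma$ is
$c(\partial K^*)$.

The maps $a\mapsto\bar ac$ and $c\mapsto\bar ac$ are isometries. So the faces of $\Sigma$ are isometric to
the $W_Y$, and \emph{the induced metric on $\Sigma/\Gamma$ is the white metric of $T(\cX)$}. By
Lemma~\ref{lm:corner}, its cone angle at $a(X)$ is the sum of the exterior angles of $B_X$, that is,
$2\pi+\area(B_X)$. The face of the dual surface polar to $a(X)$ is isometric to $B_X$. After a reflection
in $H^2$, its plane is orthogonal to the half-ray through $a(X)$, at height $\pi/2-h$. We have thus also
proved Theorems 4.1 and 4.2 of \cite{FS}.

\begin{cor}
Let $r_1,\dots,r_n$ be half-rays in distinct orbits, and let $k_1,\dots,k_n$ be as in Theorem H3. There is
a unique convex $\Gamma$-invariant polyhedral surface with vertices on the orbits of the $r_i$ and
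curvature $-k_i$ on $r_i$. There is also a unique one whose faces lie in planes orthogonal to these
half-rays, the face orthogonal to $r_i$ having area $k_i$.
\end{cor}

\section{Prescribing the metric}\label{sc:metric}

Let $g$ be as in Theorem H4, with cone points $1,\dots,n$ of angles $\theta_i>2\pi$. We look for the heights
$h_i$ that these points must have in \S\ref{ssc:ads}. The equations say that the total angle around each
half-ray is $2\pi$.

\subsection{Profiles}

A \emph{profile} is a continuous function $f$ on $\R/\theta\Z$ which satisfies $f''+f=0$, except at finitely
many \emph{kinks} where $f'$ jumps down. Put
\[
\omega(f)=\int_0^\theta L\,d\varphi,\qquad L=\frac{\sqrt{1+f^2+f'^2}}{1+f^2}.
\]
If $f$ is the restriction of a linear form of the Euclidean plane to the unit circle, then $L\,d\varphi$ is the
angle element of the metric obtained by adding the square of that form. In particular, an interval of
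length $\pi$ without kinks contributes $\pi$ to $\omega(f)$.

\begin{lemma}\label{lm:profile}
\begin{enumerate}
\item If $f_0\leq f_1$ are profiles, then $\omega(f_0)\leq\omega(f_1)$. The inequality is strict if $f_0<f_1$
and $f_0$ has a kink.
\item If $\theta>2\pi$ and $\omega(f)\leq2\pi$, then every open interval of length $\pi$ contains a kink of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the profile $f=(1-s)f_0+sf_1$. Between kinks, $R=\sqrt{1+f^2+f'^2}$ is constant and
\[
L_{f'}=\frac{f'}{R(1+f^2)},\qquad \frac{d}{d\varphi}L_{f'}=-\frac{f(1+f^2+2f'^2)}{R(1+f^2)^2}=L_f.
\]
An integration by parts gives
\[
\frac{d}{ds}\omega(f)=\sum_{\text{kinks}}(f_1-f_0)\big(L_{f'}(\varphi^-)-L_{f'}(\varphi^+)\big).
\]
The last factor is positive, because $L_{f'}$ is strictly increasing in $f'$.

(2) Suppose that $f$ has no kink in $(-\pi,0)$. Put $\theta'=\theta-\pi>\pi$, so that $f(\theta')=-f(0)$. For
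$s>0$, let $f_s$ be $f-s\sin\varphi$ on $[0,\pi]$ and $f$ elsewhere. It is a profile, and $f_s\leq f$. We always
have $L>|(\arctan f)'|$. Let $\varepsilon>0$ be the integral of the difference over $[\pi,\theta']$, which does not
depend on $s$. The variation of $\arctan f_s$ on $[0,\theta']$ is at least $-2\arctan f_s(\pi/2)$, since its
values at the two ends are opposite. So by (1),
\[
\omega(f)\geq\omega(f_s)\geq\pi+\varepsilon-2\arctan f_s(\pi/2).
\]
Letting $s\to\infty$ gives $\omega(f)>2\pi$.
\end{proof}

\subsection{Heights}

Triangulations of $(S,g)$ are geodesic and have the cone points as vertices. Loops and multiple edges are
allowed. Let $\tau$ be a triangulation and let $h\in[0,\pi/2)^n$. Define $u_{\tau,h}:S\to[0,1)$ on each triangle,
laid out in $H^2$, as the restriction of the linear form on $\R^{2,1}$ with values $\sin h_i$ at the vertices.
Along a geodesic inside a triangle it satisfies $u''=u$. We call $u_{\tau,h}$ \emph{concave} if $u'$ never jumps up
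when a geodesic crosses an edge. We call $h$ \emph{admissible} if this holds for some $\tau$.

Suppose that $u_{\tau,h}$ is concave, and let $\tau'$ be another triangulation. Apply the maximum principle for
$u''\leq u$ along the edges of $\tau'$, and then along segments across its triangles. We get
\begin{equation}\label{eq:comp}
u_{\tau,h}\geq u_{\tau',h}.
\end{equation}
So the concave function depends only on $h$, and we denote it by $u_h$. By \eqref{eq:comp}, it is non-decreasing
in $h$. Its directional derivatives at the point $i$, divided by $\cos h_i$, form a profile $f_i$ on
$\R/\theta_i\Z$. The kinks of $f_i$ are the directions of the edges along which $u_h$ is bent. Put
$\omega_i(h)=\omega(f_i)$. Lemma~\ref{lm:profile} shows that, for admissible heights,
\begin{equation}\label{eq:mono}
h\leq h'\ \text{ and }\ h_i=h'_i\quad\Longrightarrow\quad\omega_i(h)\leq\omega_i(h').
\end{equation}

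\begin{lemma}\label{lm:const}
The constant heights $\mathbf r=(r,\dots,r)$ are admissible. Moreover $\omega_i(\mathbf r)$ tends to $\theta_i$ as
$r\to0$, and to $0$ as $r\to\pi/2$.
\end{lemma}

\begin{proof}
Every hyperbolic cone surface has a Delaunay triangulation \cite[\S2.4]{GGLSW}. Each of its triangles, laid out in
$H^2$, is inscribed in a circle, and the third vertex of an adjacent triangle is not inside this circle. If the
circle has center $o$ and radius $\rho$, then $u=\sin r\,\cosh d(o,\cdot)/\cosh\rho$ on the triangle. This
expression is at least $\sin r$ at the third vertex of an adjacent triangle, which means that $u$ is concave. The
profile $f_i$ is $\tan r$ times a fixed negative profile, and the limits follow.
\end{proof}

\begin{prop}\label{pr:heights}
There is a unique admissible $h$ such that $\omega_i(h)=2\pi$ for all $i$. Its coordinates are positive.
\end{prop}

\begin{proof}
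\emph{Uniqueness.} Let $h\neq\tilde h$ be two solutions. We may assume that $\delta=\max_j(h_j-\tilde h_j)>0$, the
maximum being reached at $i$. Let $\tau$ be a triangulation for $h$. In the direction of an edge of $\tau$ from $i$
to $j$, of length $\ell$, the value of $f_i$ is
\[
\psi(h_i,h_j)=\frac{\sin h_j-\cosh\ell\,\sin h_i}{\sinh\ell\,\cos h_i}.
\]
This is increasing in $h_j$, and
\[
\frac{d}{dt}\psi(h_i+t,h_j+t)=\frac{\cos(h_i-h_j)-\cosh\ell}{\sinh\ell\,\cos^2(h_i+t)}<0.
\]
So in that direction, using \eqref{eq:comp} for the last step,
\[
f_i<\psi(h_i-\delta,h_j-\delta)\leq\psi(\tilde h_i,\tilde h_j)\leq\tilde f_i.
\]
Consecutive edges of $\tau$ make an angle less than $\pi$, and between them $y=\tilde f_i-f_i$ satisfies
$y''+y\leq0$. Hence $f_i<\tilde f_i$ everywhere. By Lemma~\ref{lm:profile}, $f_i$ has a kink and
$\omega_i(h)<\omega_i(\tilde h)$, a contradiction.

\emph{Existence.} By Lemma~\ref{lm:const}, there are $0<r_0<r_1<\pi/2$ such that, for all $i$,
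$\omega_i(\mathbf r)>2\pi$ when $r\leq r_0$ and $\omega_i(\mathbf r_1)\leq2\pi$. Let $\cA$ be the set of admissible
$h\leq\mathbf r_1$ with $\omega_i(h)\leq2\pi$ for all $i$. It contains $\mathbf r_1$. Applying \eqref{eq:mono} at the
lowest vertex shows that $h\geq\mathbf r_0$ on $\cA$. So $u_h\geq\min u_{\mathbf r_0}>0$. At the midpoint of an edge of
length $\ell$ we have $u_h\leq1/\cosh(\ell/2)$. The edges thus have bounded length, and only finitely many
triangulations occur. Each of them defines a closed subset of $[r_0,r_1]^n$, so $\cA$ is compact.

Let $h$ minimize $\sum h_i$ on $\cA$. Cut $S$ along the edges where $u_h$ is bent. By Lemma~\ref{lm:profile}(2), the
pieces have no cone point in their interior, and all their angles are less than $\pi$. A piece which is not a disk
would contain a closed geodesic, along which $u''=u$ and $u>0$. This is impossible, so the pieces are convex
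polygons.

Suppose that $\omega_i(h)<2\pi$, and decrease $h_i$ slightly. On each polygon, take the infimum of the linear forms
which dominate the new values at the vertices. It takes these values, and it is linear on the triangles of some
subdivision of the polygon by diagonals. Its derivatives are close to the old ones, so the bent edges stay bent in the
same direction. The new heights are therefore admissible, and still satisfy $\omega_i<2\pi$. By \eqref{eq:mono} the
other $\omega_j$ have not increased. We remain in $\cA$, a contradiction.
\end{proof}

\subsection{Proof of Theorem H4}

Exchanging the colors, or reversing the orientation, turns right tilings into left ones. It is therefore enough to
treat the white metric of right tilings. By Section~\ref{sc:sym} and \S\ref{ssc:ads}, we have to show that $g$ is
induced on a unique surface $\Sigma=a(\partial K)$, the group $\Gamma$ being part of the unknown.

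We first make two observations on a space-like polyhedral graph of a function $h$ over $H^2/\Gamma$, with induced
metric $g$. The function $u=\sin h=\Re a$ is linear on its faces.
\begin{enumerate}
\item The metric of the base is
\begin{equation}\label{eq:base}
\bar g=\frac{g+dh^2}{\cos^2h}.
\end{equation}
The directional derivatives of $h$ at a vertex $i$ are given by $f_i$, so the total angle of \eqref{eq:base} at $i$ is
$\omega(f_i)$.
\item The graph is convex along an edge, with $H^2$ on its convex side, exactly when $u$ is concave across that edge.
Indeed, let $\xi,\xi'$ be the unit vectors orthogonal to the edge and pointing into the two faces. They lie on opposite
branches of the unit hyperbola in the Lorentzian plane normal to the edge. So $\xi+\xi'$ is zero, or is time-like and
points to the convex side. As $h$ is a time function, both conditions say that $dh(\xi)+dh(\xi')\leq0$.
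\end{enumerate}

If $\Sigma$ induces $g$, its vertices are the cone points by \S\ref{ssc:ads}. By (1) and (2), their heights are those
of Proposition~\ref{pr:heights}. These heights determine $\bar g$ and the weighted set, hence the tiling. This proves
uniqueness.

Conversely, take the heights of Proposition~\ref{pr:heights}, extend them to $S$ by $h=\arcsin u_h$, and define $\bar g$
by \eqref{eq:base}. On a triangle laid out in $H^2$, write $u_h(z)=-\la y,z\ra$. Then $\la y,y\ra=|\nabla u_h|^2-u_h^2>-1$,
so $c=\beta+y$ belongs to $SL(2,\R)$ for some $\beta<0$. The map $z\mapsto-cz$ embeds the triangle isometrically in a
totally geodesic plane, with $\Re(-cz)=u_h(z)$. The vector part of $-cz$ is time-like because $0<u_h<1$. It is
future-directed because its scalar product with $z$ is $\beta$. So $-cz=\sin h+\cos h\;p(z)$, where $p$ is a projective
embedding of the triangle in $H^2$ which induces $\bar g$.

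Thus $\bar g$ is glued from hyperbolic triangles, with total angles $\omega_i=2\pi$. It is a smooth hyperbolic metric, and
$(S,\bar g)=H^2/\Gamma$. The graph of $h$ over it is a space-like polyhedral surface with induced metric $g$. In the affine
chart, this graph is the level set $G=1$ of a homogeneous piecewise linear function $G$ on the future cone. By (2), $G$ is
concave across each wall, so it is concave. The graph therefore bounds the convex polyhedron $K=\{G\geq1\}$, which is the
convex hull of the set $\cX$ of lifted cone points. Each of them is a vertex of $K$, since its angle is not $2\pi$. So $\cX$
is regular, and $g$ is the white metric of $T(\cX)$. \qed

\end{document}
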